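# Extending finite torsors over a smooth curve: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antei stated that a torsor under a finite $p$-group or metabelian group, over a curve with good reduction, extends to a torsor under a finite flat group scheme after extending scalars and blowing up. Both cases are false as stated. We determine exactly the finite groups for which the conclusion holds. For all of them we prove it by a short descent argument that needs no blow-up.

## 1. Introduction

Let $R$ be a complete discrete valuation ring with fraction field $K$, uniformizer $\pi$, and algebraically closed residue field $k$ of characteristic $p>0$. An *$R$-curve* is a smooth projective $R$-scheme with geometrically connected fibres of dimension one. To *enlarge $K$* is to make a finite extension of scalars.

Let $X$ be an $R$-curve, $G$ a finite group and $Y\to X_K$ a $G$-torsor. As in [A, §1], $Y$ *extends* over a model $\widetilde X$ of $X_K$ if it is the generic fibre of a torsor over $\widetilde X$ under a finite flat $R$-group scheme with generic fibre $G$. The main theorem of [A] (Theorem 1.1, made precise in Theorem 3.20 and Corollary 3.21) is the following.

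> **Claim.** Let $G$ be (1) a $p$-group or (2) metabelian. After enlarging $K$, every geometrically connected $G$-torsor over $X_K$ extends over a blow-up of $X$ centred in $X_k$.

The precise statements in [A] concern finite étale group schemes and pointed quotient torsors. This makes no difference. Such a group becomes constant after enlarging $K$, and "quotient" then means geometrically connected. A marked point extends to any finite model of $Y$ by properness.

**The Claim is false, so it cannot be proved as stated.** We prove it, in a stronger form, for every group for which it is true. The relevant condition is:

$$\text{(S)}\quad G\text{ has a normal Sylow }p\text{-subgroup }P,\text{ and }P\text{ is abelian if }\operatorname{char}K=0.$$

**Theorem A.** *Suppose (S) holds. For every $R$-curve $X$, every geometrically connected $G$-torsor over $X_K$ extends over $X$ itself after enlarging $K$. If $G$ is solvable, so is its model.*

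**Theorem B.** *Suppose (S) fails. After enlarging $K$, there are an $R$-curve $X$ and a geometrically connected pointed $G$-torsor over $X_K$ that extends over no blow-up of $X$, however much $K$ is further enlarged.*

Thus case (1) is true in characteristic $p$, and false for every nonabelian $p$-group in characteristic $0$. Case (2) fails in both characteristics, for example for $S_3$ with $p=2$.

### Previous results

Extension over $X$ was known in two cases.

* For $|G|$ prime to $p$ it is due to Grothendieck [SGA1, X]; see also [AC].
* For commutative $G$, see Raynaud [R, §3] and Antei [A2], and the related results of Saïdi [Sa] and Tossici [T].

For arbitrary $G$, Antei and Emsalem [AE] extend the torsor under a quasi-finite group scheme after Néron blow-ups, which do not preserve properness.

The argument in [A] uses Néron models, Picard schemes, Raynaud's theorem on $p$-covers, desingularization, and Garuti's Galois closure of towers of torsors. Garuti's theorem was later shown to be incorrect [ABETZ, Introduction]. In addition, [A, Lemma 3.15] wrongly identifies the blow-up of a nonreduced point with that of its reduction. To my knowledge, the failure of the Claim itself has not been recorded.

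### What is new

The new results are Theorem B, Theorem A outside the two known cases, and the proof of Theorem A in §2. That proof extends the cocycle of the torsor by choosing a good basis in the regular representation. It uses no induction and none of the tools of [A] listed above.

Section 3 gives a short counterexample to the Claim. Section 4 proves Theorem B and is not needed for Theorem A.

### Conventions

We write $\xi$ for the generic point of $X_k$. "Unramified" includes separability of the residue extensions. We use two standard facts [SGA1, X, 3.1 and 3.6].

* *Purity.* The normalization of a regular scheme in a finite separable extension is étale if it is unramified in codimension one.
* *Abhyankar's lemma.* Tame ramification of index $e$ disappears after a tame base change of index divisible by $e$.

## 2. Proof of Theorem A

**Step 1: the part prime to $p$.** This step is Grothendieck's, and is empty for a $p$-group. The cover $Y/P$ is Galois of degree $d$ prime to $p$, so it is tame at $\xi$. Adjoin $\pi^{1/d}$ to $K$. By Abhyankar's lemma and purity, the normalization $Z$ of $X$ in $Y/P$ is now an étale $G/P$-torsor over $X$.

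**Step 2: descent.** Let $T$ be the normalization of $X$ in $Y$. It is finite over $X$. It is also flat over $X$, because a normal surface is Cohen–Macaulay and $X$ is regular. Put $T_2=T\times_XT$, and let
$$c:(T_2)_K=Y\times_{X_K}Y\longrightarrow G,\qquad y'=y\cdot c(y,y'),$$
be the cocycle of $Y$. Call a function $a:G\to R$ *integral* if $a\circ c$ extends to a regular function on $T_2$. The integral functions form an $R$-algebra with the following properties.

* **(a)** For any $a$, the function $\pi^Na$ is integral for large $N$. Indeed $\mathcal O((T_2)_K)=\mathcal O(T_2)[1/\pi]$.
* **(b)** Functions that factor through $G/P$ are integral. Indeed $c \bmod P$ extends to the locally constant map $\bar c:T_2\to Z\times_XZ\to G/P$.
* **(c)** Left and right translates of integral functions are integral. Indeed $G\times G$ acts on $T_2$, and $c(yg,y'g')=g^{-1}c(y,y')g'$.

**Lemma 1.** *If some faithful representation $\rho:G\to \mathrm{GL}_n(R)$ has integral matrix entries, then $Y$ extends over $X$.*

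*Proof.* Let $\mathcal G$ be the schematic closure of $\rho(G)$ in $\mathrm{GL}_{n,R}$. It is a flat group scheme with generic fibre $G$. Its coordinate ring is the subalgebra of $R^G$ generated by the entries of $\rho$, since $(\det\rho)^{-1}$ is a power of $\det\rho$. Hence $\mathcal G$ is finite, and $c$ extends to a morphism $T_2\to\mathcal G$.

The identity $c(y,y')c(y',y'')=c(y,y'')$ holds on $T\times_XT\times_XT$, because that scheme is $R$-flat and the identity holds on its generic fibre. Faithfully flat descent along $T\to X$ gives a $\mathcal G$-torsor over $X$ with generic fibre $Y$. ∎

If $G$ is solvable, the closures of the terms of its derived series show that $\mathcal G$ is solvable. It remains to find $\rho$.

**Step 3: $\operatorname{char}K=p$.** Write the regular representation $\mathbb F_p[G]$ in a basis adapted to a composition series. It is block upper triangular, with blocks $\rho_{ij}$ for $i\le j$.

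The normal $p$-subgroup $P$ acts trivially on every simple $\mathbb F_p[G]$-module, since its fixed vectors form a nonzero submodule. So the diagonal blocks are integral by (b). Conjugating by the block diagonal matrix with scalar blocks $\pi^{-Ni}$ replaces $\rho_{ij}$ by
$$\pi^{N(j-i)}\rho_{ij}.$$
For large $N$ the remaining blocks are integral by (a), and Lemma 1 applies.

**Step 4: $\operatorname{char}K=0$.** Now $P$ is abelian, of order $m$ say. Enlarge $K$ to contain the $m$-th roots of unity. The regular representation of $G$ over $K$ is $\bigoplus_\chi\operatorname{Ind}_P^G\chi$, where $\chi$ runs over the characters of $P$. In the usual monomial basis, its entries are translates of the functions $\dot\chi:G\to R$ obtained by extending $\chi$ by zero. By (c), it suffices to make each $\dot\chi$ integral.

By Hilbert 90 there is $\varphi\in K(Y)^\times$ with $\varphi(yg)=\chi(g)\varphi(y)$ for $g\in P$. Then $\varphi^m\in K(Z)$. The fibre $Z_k$ is smooth, and it is connected by Zariski's connectedness theorem. Let $e$ be the order of $\varphi^m$ along $Z_k$.

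Adjoin $\pi^{1/m}$, form $T$ over the new ring, and replace $\varphi$ by $\pi^{-e/m}\varphi$. Then $\varphi$ is a unit at every point of $T$ above $\xi$.

The function $\dot\chi\circ c$ equals $\varphi(y')/\varphi(y)$ on the open and closed set $\bar c=1$, and is zero elsewhere. So it is regular above $\xi$ as well as above $X_K$. Viewed as a rational section of the vector bundle $\mathcal O_{T_2}$ on the normal scheme $X$, it is regular in codimension one, hence everywhere. So $\dot\chi$ is integral, and Theorem A is proved. ∎

Completeness of $R$ was not used. For any discrete valuation ring of residue characteristic $p$, the proof works over a localization of its integral closure in a finite extension of $K$. The rescaling in Step 3 is in the spirit of Larson's construction of Hopf orders [L].

## 3. An obstruction and a first counterexample

Say that $Y$ *extends at $\xi$* if its restriction to $K(X)$ extends to a torsor $\mathcal Y$ over $\mathcal O_{X,\xi}$ under a finite flat $R$-model $\mathcal G$ of $G$.

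Let $\widetilde X\to X$ be proper and an isomorphism over $K$. The valuative criterion lifts $\operatorname{Spec}\mathcal O_{X,\xi}\to X$ to $\widetilde X$. Therefore **a torsor that extends over a blow-up extends at $\xi$.** This covers the models allowed in [A], where fibered surfaces are projective by definition.

Let $O_p(G)$ be the largest normal $p$-subgroup of $G$.

**Lemma 2.** *Suppose $Y$ extends at $\xi$ under $\mathcal G$, and let $\mathcal G^0$ be the identity component. Then $Q=\mathcal G^0(R)$ is a normal $p$-subgroup of $G$, and $Y/Q$ is unramified at $\xi$. In particular $Y/O_p(G)$ is unramified at $\xi$.*

*Proof.* By the connected–étale sequence, $\mathcal G^0$ is normal of $p$-power order and $\mathcal G/\mathcal G^0$ is étale. So $\mathcal Y/\mathcal G^0$ is a finite étale model of $Y/Q$ over $\mathcal O_{X,\xi}$. ∎

**Example (case (2) of the Claim is false).** Take $X$ of genus $g\ge2$ such that the specialization map
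$$H^1(X_k,\mathbb Z/p)=H^1(X,\mathbb Z/p)\longrightarrow H^1(X_{\bar K},\mathbb Z/p)$$
is not onto. In characteristic $0$ any $X$ will do, since the source has dimension at most $g$ and the target has dimension $2g$. In characteristic $p$, take $X_K$ ordinary and $X_k$ not ordinary.

Let $Y_1$ be the $\mathbb Z/p$-cover given by a class outside the image. By purity it is ramified at $\xi$, however large $K$ is.

Choose a prime $\ell\equiv1\pmod p$. The action of $\mathbb Z/p$ on $\pi_1(Y_{1,\bar K})^{\rm ab}/\ell$ is diagonalizable. This space has dimension $2g(Y_1)>2g$, while its coinvariants have dimension $2g$. So it has a one-dimensional quotient with nontrivial action.

This quotient defines a connected étale cover $Y\to Y_1$. It is Galois over $X_{\bar K}$ with nonabelian group $G=\mathbb Z/\ell\rtimes\mathbb Z/p$. After enlarging $K$, it is defined and pointed over $K$.

The group $G$ is metabelian and $O_p(G)=1$. If $Y$ extended at $\xi$, then $Y$, and hence $Y_1$, would be unramified at $\xi$ by Lemma 2. This is a contradiction. ∎

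## 4. Proof of Theorem B

We build a branched cover that is obstructed for a local reason. We then remove its branching by a base change that is étale at $\xi$.

A *$G$-cover* means a Galois cover of smooth connected projective curves over $\bar K$ with group $G$. We always take $K$ large enough that the covers, their ramification points and their local equations are defined over $K$. Extending at $\xi$ and being unramified at $\xi$ both persist when $K$ is enlarged, so we may enlarge $K$ freely when refuting them.

### 4.1. Two lemmas

Let $f:B\to\mathbb P^1_R$ and $h:E\to\mathbb P^1_R$ be finite maps from $R$-curves such that:

* $h_k$ is separable, and $h$ is totally ramified along $\infty$;
* $f_k$ is étale over $\infty$ and over every branch point of $h_k$.

The poles of $f$ are then disjoint sections of $B$, and $t=1/f$ is a parameter along each of them. Let $\beta$ be the generic point of $B_k$, and put $X=B\times_{\mathbb P^1}E$.

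**Lemma 3.** *The scheme $X$ is an $R$-curve, and $X\to B$ is étale at $\xi$. Let $W\to B_K$ be a $G$-cover that is unramified at some pole of $f$. Then the normalization $Y$ of $W\times_BX$ is a $G$-cover of $X_K$. For $Q\trianglelefteq G$, the cover $Y/Q$ is unramified at $\xi$ if and only if $W/Q$ is unramified at $\beta$.*

*Proof.* At each point of $X_k$, the projective scheme $X$ is étale over $B$ or over $E$. So $X$ is smooth. On each geometric fibre, the finite flat map $X\to B$ is totally ramified over the poles of $f$. So these fibres are connected.

Likewise $Y\to W$ is totally ramified above a pole where $W$ is unramified, so $Y$ is geometrically connected. Since $h_k$ is separable, $X\to B$ is étale at $\xi$. The last assertion follows because normalization commutes with étale base change. ∎

The next proof follows that of the generalized Abhyankar lemma [SGA1, XIII, §5].

**Lemma 4.** *Let $V\to B_K$ be a Galois cover, étale outside the poles of $f$ and unramified at $\beta$. Suppose its local extension at a pole $b$ is $K((u))/K((t))$, with $t\in u^eR[[u]]^\times$. Then the normalization of $\widehat{\mathcal O}_{B,b_k}=R[[t]]$ in $V$ is a product of copies of $R[[u]]$, and $k((u))/k((t))$ is separable.*

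*Proof.* Let $F\subset F'$ be the fraction fields of $R[[t]]\subset R[[u]]$, so that $[F':F]=e$. Let $L$ be a field factor of $K(V)\otimes_{K(B)}F$. The Galois extension $L/F$ is unramified at all height one primes except $(t)$. At $(t)$ its completion is $K((u))$.

Hence $LF'/F'$ is unramified at every height one prime of $R[[u]]$. This ring is regular and strictly henselian, so purity gives $L\subset F'$. Since $L/F$ has ramification index $e$ at $(t)$, we get $L=F'$. Finally, $L/F$ is unramified at $(\pi)$, which gives the separability. ∎

### 4.2. Characteristic zero

The obstruction for nonabelian $p$-groups comes from commutators; compare the commutator inequality for group valuations in [L].

**Lemma 5.** *Assume $\operatorname{char}K=0$ and that $K$ contains the $p$-th roots of unity. Let $\mathcal P$ be a connected finite flat model of a nonabelian $p$-group $P$. Then some homomorphism $\chi:\mathcal P\to\mu_p$ is nontrivial over $K$ and trivial over $k$.*

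*Proof.* Choose a normal subgroup of $P$ that has index $p$ in $[P,P]$, and divide $\mathcal P$ by its closure. We may thus assume that $C=[P,P]$ has order $p$, so it is central. Let $\mathcal C$ be its closure. An isomorphism $C\cong\mu_{p,K}$ is a $K$-point of the Cartier dual of $\mathcal C$. That dual is finite over $R$, so the isomorphism extends to a homomorphism $\psi:\mathcal C\to\mu_p$.

Take a noncentral $g\in P=\mathcal P(R)$. The map $z\mapsto[g,z]$ is a homomorphism $\mathcal P\to\mathcal C$, because this holds over $K$ and $\mathcal P$ is flat. Put $\chi(z)=\psi([g,z])$. It is nontrivial over $K$. Since $\mathcal P$ is connected, $g$ reduces to the identity, so $\chi_k$ is trivial. ∎

**Construction.** Suppose (S) fails. Then $p$ divides $n=|G|$. Let $g_1,\dots,g_r$ be the list obtained by writing $g,g^{-1}$ for each $g\in G$. It generates $G$ and has product $1$.

Choose $a_0,\dots,a_r\in R$, distinct modulo $\pi$. By Riemann's existence theorem there is a $G$-cover $W\to\mathbb P^1_K$ that is étale outside $a_1,\dots,a_r$ and has $\langle g_i\rangle$ as an inertia group over $a_i$. Apply Lemma 3 with
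$$B=E=\mathbb P^1_R,\qquad f(x)=\sum_{i=0}^r\frac1{x-a_i},\qquad h(y)=y^n-y.$$
Its hypotheses hold because $h_k'=-1$ and $W$ is unramified at $a_0$. The map $X_K\to B_K$ has ramification index $n$ over each $a_i$. By Abhyankar's lemma, $Y\to X_K$ is étale, so it is a geometrically connected $G$-torsor.

Suppose that $Y$ extends at $\xi$ to a $\mathcal G$-torsor $\mathcal Y$. Put $P=\mathcal G^0(R)$ and $V=W/P$. We show that $P$ is an abelian Sylow subgroup. Since $P$ is normal, this contradicts the failure of (S).

**$P$ is a Sylow subgroup.** By Lemmas 2 and 3, $V$ is unramified at $\beta$. Its local extension at $a_i$ is given by $t=u^{e_i}$, where $e_i$ is the order of $g_i$ in $G/P$. Lemma 4 gives $p\nmid e_i$. The $g_i$ exhaust $G$, so $p\nmid|G/P|$.

Let $\mathcal V$ be the normalization of $B$ in $V$. By Lemma 4 and purity it is smooth over $R$, so it is an $R$-curve. Lemma 4 also shows that the points of $V$ above the $a_i$ have distinct reductions.

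**$P$ is abelian.** Suppose not, and take $\chi:\mathcal G^0\to\mu_p$ from Lemma 5. Let $w\in K(V)^\times$ represent the Kummer class of the $\mu_p$-cover $W/\ker\chi\to V$. After enlarging $K$ and scaling, $w$ is a unit at the generic point of $\mathcal V_k$. Let $\bar w$ be its residue.

Some $g_i$ lies in $P$ and has $\chi(g_i)\ne1$. So this $\mu_p$-cover is branched at a point $v$ above $a_i$, that is, $p\nmid\operatorname{ord}_v w$. It is unbranched at all other points with the same reduction $\bar v$, so the orders of $w$ at those points are divisible by $p$. Hence
$$\operatorname{ord}_{\bar v}\bar w\equiv\operatorname{ord}_vw\not\equiv0\pmod p.$$
Thus $\bar w$ is not a $p$-th power in $k(\mathcal V_k)$, nor in any finite separable extension of that field.

Let $A$ be the local ring of $\mathcal Y/\mathcal G^0$ at a closed point. It is a discrete valuation ring, unramified over $\mathcal O_{B,\beta}$. So its residue field $\kappa$ is finite and separable over $k(\mathcal V_k)$.

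Over $A$, the scheme $\mathcal Y$ is a $\mathcal G^0$-torsor. Its pushout along $\chi$ is a $\mu_p$-torsor, given by a unit $w'\in A^\times$. Since $\chi_k$ is trivial, the residue of $w'$ is a $p$-th power in $\kappa$.

Comparing generic fibres shows that $w/w'$ is a $p$-th power in $\operatorname{Frac}A$. As $w/w'$ is a unit, it is the $p$-th power of a unit. So $\bar w$ is a $p$-th power in $\kappa$, a contradiction. This proves Theorem B in characteristic $0$. ∎

### 4.3. Characteristic $p$

Here $R=k[[\pi]]$. Put $O=O_p(G)$. Since (S) fails, $p$ divides $|G/O|$. By Lemma 2, it suffices to find an étale $G$-cover $Y\to X_K$ such that $Y/O$ is ramified at $\xi$ however large $K$ is. We use four published results.

1. Every finite group is the Galois group of a connected étale cover $U\to B_0$ of smooth projective curves over $k$ [Se1, Prop. 15].
2. *Patching* [HH, §5 and Thm. 7.1]. Let $b\in B_0$ have parameter $t$, and let $s$ be an indeterminate. Put $F_1=\operatorname{Frac}\big(\mathcal O(B_0\smallsetminus b)[[s]]\big)$ and $F_2=\operatorname{Frac}k[[s,t]]$. Two $G$-Galois algebras over $F_1$ and $F_2$ that become isomorphic over $k((t))((s))$ come from one over the function field $F$ of $B_0\otimes_kk((s))$.
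3. The fundamental group of a smooth projective curve over an algebraically closed field of characteristic $p$ has $p$-cohomological dimension at most $1$ [Se2, Prop. 1]. So its homomorphisms to finite groups lift through surjections whose kernel is a $p$-group.
4. *Gaschütz's theorem* [Hu, III.4.4]. An abelian normal subgroup of a finite group that meets the Frattini subgroup trivially has a complement.

**First suppose that some $\sigma\in G\smallsetminus O$ has order $p$.**

*The map $h$.* Let $E/R$ be an elliptic curve with ordinary generic fibre and supersingular special fibre. Let $\tau$ be a parameter along its origin. A Weierstrass equation provides functions, regular away from the origin, with leading term $\tau^{-j}$ for every $j\ge2$. So there is such a function of the form
$$h=\tau^{-p}-\lambda\tau^{-1}+h_0,\qquad \lambda\in R,\quad h_0\in\tau R[[\tau]].$$
Frobenius sends the basis $[\tau^{-1}]$ of $H^1(E,\mathcal O_E)$ to $\lambda[\tau^{-1}]$. Thus $\lambda$ is the Hasse invariant, and $0\ne\lambda\in\pi R$. By Hensel's lemma,
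$$z^p-\lambda z=h\quad\text{has a solution in }K((\tau)).\tag{$*$}$$
The map $h$ has degree $p$ and is totally ramified along $\infty$. The map $h_k$ is separable because $E_k$ is not rational.

*The map $f$.* Take $U\to B_0$ with group $G$ as in (1). Take a separable map $f:B_0\to\mathbb P^1_k$ of degree at least $2$. After composing with a general automorphism of $\mathbb P^1_k$, it is étale over the branch points of $h_k$, which include $\infty$. Put $B=B_0\otimes_kR$, choose a pole $b$ of $f$, and let $t=1/f$.

*The cover $W$.* We add a branch point to $U$, following Harbater [Ha]. In (2), take over $F_1$ the algebra defined by $U$. Over $F_2$, take the algebra induced from the $\langle\sigma\rangle$-extension $z^p-z=s/t$. Both split over $k((t))((s))$ by Hensel's lemma, so they patch to an algebra over $F$.

Along $s=0$ this algebra is unramified, and its residue algebra is the field $k(U)$. The same holds after any finite extension of $k((s))$. So it defines a geometrically connected cover $W$.

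The completion of $F$ at any closed point of $B_0\otimes_kk((s))$ contains $F_1$ or $F_2$. Hence $W$ is branched only at $b$, with inertia group $\langle\sigma\rangle$ and local equation $z^p-z=s/t$.

This cover is defined over an algebraically closed field $\Omega$ of finite transcendence degree over $k(s)$. The local equation holds over $\Omega$ as well, since finite extensions of $\Omega((t))$ are totally ramified and so stay fields when the constants are extended.

Enlarge $K$ so that $\lambda=\mu^{p-1}$ with $\mu\in K$. Then $\mu$ is transcendental over $k$, and $\bar K$ has infinite transcendence degree over $k$. So there is a $k$-embedding $\Omega\to\bar K$ with $s\mapsto\mu^{-p}$. After rescaling $z$ by $\mu$, we obtain a $G$-cover $W\to B_K$, branched only at $b$, with local equation
$$z^p-\lambda z=1/t.$$

*Conclusion.* Let $X$ and $Y$ be as in Lemma 3. On $X$ we have $1/t=f=h$, so $Y\to X_K$ is étale by $(*)$.

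Since $\sigma\notin O$, the cover $W/O$ has the same local equation at $b$ as $W$. With $u=1/z$ this equation reads
$$t=\frac{u^p}{1-\lambda u^{p-1}}.$$
Its reduction $t=u^p$ is inseparable. By Lemma 4, $W/O$ is ramified at $\beta$. By Lemma 3, $Y/O$ is ramified at $\xi$, as required.

**The general case.** Write $\Phi$ for the Frattini subgroup, and put $N=O\cap\Phi(G)$. The group $O/N=O_p(G/N)$ is abelian because $\Phi(O)\subset\Phi(G)$. It meets $\Phi(G/N)=\Phi(G)/N$ trivially.

By (4), $O/N$ has a complement in $G/N$. The complement is isomorphic to $G/O$, so it contains an element of order $p$. The first case therefore gives an étale $G/N$-cover $\bar Y\to X_K$ whose quotient by $O/N$ is always ramified at $\xi$.

By (3), the corresponding surjection $\pi_1(X_{\bar K})\to G/N$ lifts to $G$. The lift is onto because $N\subset\Phi(G)$. It defines an étale $G$-cover $Y$ with $Y/O=\bar Y/(O/N)$. This completes the proof of Theorem B. ∎

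## 5. Two variants of the Claim

**Regularity of the torsor.** Theorem 3.20 of [A] adds that the extended torsor $Y'\to\widetilde X$ can be taken regular, with $\widetilde X$ regular. This fails even for the $\mathbb Z/p$-cover $Y_1$ of §3.

The Jacobian of $Y_1$ has potentially good reduction [R, Thm. 1]. Start with $K$ so large that it has good reduction and $Y_1(K)\neq\emptyset$. If $Y'$ is regular, then $\mathrm{Pic}^0_{Y'/R}$ is the identity component of the Néron model [BLR, 9.5, Thm. 4], so it is an abelian scheme. The geometric genera of the components of $Y'_k$ then sum to $g(Y_1)$.

By Lemma 2 the structure group is connected, so $Y'_k\to\widetilde X_k$ is radicial. The sum is therefore the same for $\widetilde X_k$. There it equals $g$, since $\widetilde X$ is obtained from $X$ by blowing up closed points. This contradicts $g(Y_1)>g$.

**Néron blow-ups.** Suppose we give up properness and read "blow-up" as "iterated Néron blow-up". Then the Claim holds for every finite group, as stated in [A3]; see also [AE]. Here is a short proof.

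Let $Y$ be pointed over a section $x$ with local equation $t$. By the implicit function theorem, $Y$ is trivial over the disc $|t|\le|\pi|^N$ for large $N$. That disc is the generic fibre of the formal completion of the $N$-fold Néron blow-up $X^{(N)}$ along $x$. So $Y$ is unramified along the special fibre of the smooth $R$-scheme $X^{(N)}$. By purity it extends to an étale $G$-torsor over $X^{(N)}$.

This model has no point above $\xi$, so there is no conflict with Theorem B.
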